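\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sN}{\mathsf N}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Hsc}{H^1_{\mathrm{sc}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

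\begin{document}
\title[Descent with negative cohomology]{Descent of Deligne groupoids with negative cohomology: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza, Iacono and Martinengo proved that the Thom--Whitney algebra of a semicosimplicial DGLA $\g$ without negative cohomology controls the nonabelian \v Cech functor $\Hsc(\exp\g)$. We give a necessary and sufficient condition for this conclusion, and for its groupoid version, with no hypothesis on $\g$. The condition has a linear part and an obstruction part. The linear part suffices for all $\g$ with a given hull if and only if that hull is evolutionarily stable in the sense of Eisenbud and Mazur. We also find the weakest hypothesis on the negative part of $\g$ that guarantees descent, and a sharp condition on the supports of negative Ext sheaves for complexes of vector bundles.
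\end{abstract}
\maketitle

\section{Introduction}

As in \cite{FIM}, $\K$ is an algebraically closed field of characteristic zero, and $\Art$ is the category of local Artin $\K$-algebras with residue field $\K$. Let $\g=(\g_i)_{i\ge0}$ be a semicosimplicial differential graded Lie algebra (DGLA), with cofaces $\partial_j$. Let
\[
T=\Tot\g\subset\prod_i\Omega_i\otimes\g_i
\]
be its Thom--Whitney DGLA, where $\Omega_i$ is the algebra of polynomial forms on the $i$-simplex.

For $A\in\Art$, a \emph{descent datum} is a pair $l\in\MC_{\g_0}(A)$, $m\in\g_1^0\otimes\m_A$ such that
\[
e^m*\partial_0l=\partial_1l,\qquad
\partial_0m\bullet(-\partial_1m)\bullet\partial_2m=dn+[\partial_2\partial_0l,n]
\]
for some $n\in\g_2^{-1}\otimes\m_A$. These data describe the total groupoid $\Tot(\Del_\g)(A)$ of the Deligne groupoids of the $\g_i$, whose morphisms are gauge transformations modulo irrelevant stabilizers. Its set of isomorphism classes is $\Hsc(\exp\g)(A)$. There are comparison maps, recalled in Section~\ref{s:prelim},
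\[
\Psi\colon\Del_T\to\Tot(\Del_\g),\qquad
\Phi=\pi_0\Psi\colon\Def_T\to\Hsc(\exp\g).
\]
A property of $\Phi$ or $\Psi$ is always required for every $A\in\Art$.

\subsection*{Known results}
Hinich \cite{Hi} proved that $\Psi$ is an equivalence if the $\g_i$ vanish in negative degrees. The main theorem of Fiorenza, Iacono and Martinengo \cite[Theorem 7.6]{FIM} says that $\Phi$ is an isomorphism if
\begin{equation}\label{old}
H^j(\g_i)=0\quad\text{for all } i\ge0,\ j<0,
\end{equation}
and that $H^{-1}(\g_2)=0$ suffices when $\g_i=0$ for $i>2$. Iacono, Lepri and Martinengo \cite[Theorem 2.14]{ILM} proved in 2026 that \eqref{old} makes $\Psi$ an equivalence, and noted that this can fail without \eqref{old}. This is the strongest theorem about $\Phi$ and $\Psi$ that I know in the literature.

Bandiera \cite{Ba} proved descent for Deligne--Getzler $\infty$-groupoids without restriction on the degrees. There, a descent datum includes the homotopy $n$ and all higher homotopies. That theorem does not say when these can be forgotten, which is the question answered here.

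\subsection*{New results}
Let $F^p\subset T$ be the ideal of elements whose components of level $<p$ vanish, and put $T_p=T/F^{p+1}$. Write $x|_p$ for the image of $x$ in $T_p$. A \emph{test triple} $(A,x,M)$ consists of $A\in\Art$, $x\in\MC_T(A)$ and a finitely generated $A$-module $M$. For $L=T,T_p,F^p$ it defines the twisted complex
\[
L(M)=(L\otimes_\K M,\ d_x=d+[x,-]).
\]
For $k=0,1$ there are natural maps
\[
\lambda^k\colon H^k(T(M))\longrightarrow
\im\bigl[H^k(T_{k+1}(M))\to H^k(T_k(M))\bigr].
\]
Consider the following conditions on $\g$.
\begin{itemize}
\item[(L$_k$)] The map $\lambda^k$ is bijective for every test triple.
\item[(O)] For every surjection $B\to A$ in $\Art$ with square-zero kernel, an element $x\in\MC_T(A)$ lifts to $\MC_T(B)$ whenever $x|_2$ lifts to $\MC_{T_2}(B)$.
\end{itemize}
Condition (O) says that no nonzero obstruction class in $H^2(T(M))$ dies in $H^2(T_2(M))$.

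\begin{mainthm}\label{A}
Let $\g$ be any semicosimplicial DGLA.
\begin{enumerate}
\item $\Phi$ is injective if and only if $\lambda^1$ is injective for every test triple.
\item $\Phi$ is an isomorphism if and only if \textup{(L$_1$)} and \textup{(O)} hold.
\item $\Psi$ is an equivalence if and only if \textup{(L$_0$)}, \textup{(L$_1$)} and \textup{(O)} hold.
\end{enumerate}
\end{mainthm}

The usual comparison of tangent and obstruction spaces does not apply here, because $\Hsc(\exp\g)$ need not be a deformation functor. In Example~\ref{ex} it is controlled by no DGLA at all.

The next theorem determines when (O) is redundant. Let $P=\K[[t_1,\dots,t_e]]$, with maximal ideal $\n$, and let $R=P/I$ with $I\subset\n^2$. Call $R$ \emph{evolutionarily stable} if
\begin{equation}\label{stable}
h\in I\ \text{ and }\ \partial h/\partial t_i\in I\text{ for all }i
\quad\Longrightarrow\quad h\in\n I.
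\end{equation}
This is Lenstra's criterion for having no nontrivial evolution \cite[Proposition~1]{EM}; we take it as the definition.

\begin{mainthm}\label{B}
The following are equivalent.
\begin{enumerate}
\item $R$ is evolutionarily stable.
\item For every $\g$ such that $\Def_T$ has hull $R$, the map $\Phi$ is an isomorphism if and only if \textup{(L$_1$)} holds.
\end{enumerate}
\end{mainthm}

Smooth rings are stable. So are rings defined by equations that are homogeneous for positive weights: apply Euler's formula to each homogeneous component of $h$. Hence, if $\dim H^1(T)<\infty$, the linear condition (L$_1$) alone is necessary and sufficient whenever $\Def_T$ is unobstructed or $T$ is formal. (In the formal case the hull is a quadratic cone.) The Eisenbud--Mazur conjecture for these complete rings asserts that every reduced $R$ is stable. By Theorem~\ref{B}, it is equivalent to the sufficiency of (L$_1$) for all $\g$ with reduced hull. Nothing below depends on that conjecture.

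Next we find the best possible replacement for \eqref{old}. For a semicosimplicial complex $V$ and $k=0,1,2$, put
\[
\sN^k(V)=H^k\Bigl(\prod_{i>k}V_i[-i]\Bigr),
\]
using the total differential. These groups depend only on the truncation $\tau_{<0}V$, up to quasi-isomorphism.

\begin{mainthm}\label{C}
\textup{(1)} If $\sN^0(\g)=0$, then $\Psi$ is faithful. If $\sN^1(\g)=0$, then $\Psi$ is full and $\Phi$ is injective. If $\sN^2(\g)=0$, then $\Phi$ is surjective.

\textup{(2)} Conversely, let $V$ be any semicosimplicial complex with $\sN^k(V)\ne0$. There is a semicosimplicial DGLA with underlying semicosimplicial complex $V\oplus V'$, where the $V'_i$ have no negative cohomology, for which $\Psi$ is not faithful if $k=0$, $\Phi$ is not injective if $k=1$, and $\Phi$ is not surjective if $k=2$.
\end{mainthm}

Thus $\sN^1=\sN^2=0$ is the weakest hypothesis on the semicosimplicial complex $\tau_{<0}\g$ under which the theorem of \cite{FIM} holds. Adding $\sN^0=0$ gives the weakest one for the theorem of \cite{ILM}. In particular, $\Phi$ is an isomorphism if
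\[
H^{1-i}(\g_i)=0\ \ (i\ge2),\qquad H^{2-i}(\g_i)=0\ \ (i\ge3),
\]
which already contains both assertions of \cite[Theorem 7.6]{FIM}.

For \v Cech objects, Theorem~\ref{A} leads to a condition independent of the cover. Let $X$ be a separated Noetherian $\K$-scheme with a finite affine open cover $\cU$. Let $\cL$ be a sheaf of DGLAs over $\K$ whose terms are quasi-coherent. Assume that $d$, and $[l,-]$ for local sections $l$ of $\cL^1$, are $\cO_X$-linear. Let $Z_r$ be the closure of the support of $\mathcal H^{-r}(\cL)$, and let $\g=\cL(\cU)$, so that $\g_p=\prod_{i_0<\dots<i_p}\cL(U_{i_0\dots i_p})$.

\begin{mainthm}\label{D}
In this situation:
\begin{enumerate}
\item if $\dim Z_r\le r+1$ for all $r\ge1$, then $\Phi$ is surjective;
\item if $\dim Z_r\le r$ for all $r\ge1$, then $\Phi$ is an isomorphism and $\Psi$ is full;
\item if $\dim Z_r\le r-1$ for all $r\ge1$, then $\Psi$ is an equivalence.
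\end{enumerate}
None of these bounds can be raised for any single $r$, even when $\cL=\mathcal End^*(E)$ for a bounded complex $E$ of vector bundles on a projective space.
\end{mainthm}

So the description in \cite{FIM} of the deformations of a coherent sheaf, as local deformations glued up to homotopy, extends to all bounded complexes $E$ of vector bundles with $\dim\operatorname{Supp}\mathcal Ext^{-r}(E,E)\le r$ for $r\ge1$.

The sufficient conditions in Theorems~\ref{C} and~\ref{D} are in the spirit of Bousfield's obstruction theory \cite{Bo} and of the gluing results in \cite[\S3.2]{BBD}. Vanishing conditions of this kind can also be approached by combining \cite{Bo} with \cite{Ba}. The main contributions of this paper are the equivalences in Theorems~\ref{A} and~\ref{B} and the optimality statements.

\section{Preliminaries}\label{s:prelim}

We use the following standard facts, for which see \cite{Ma}.

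\subsection*{Totalization}
For a semicosimplicial complex $V$, define $\Tot V$, $F^pV$ and $T_pV$ as above. Polynomial forms extend from the boundary of a simplex. Hence $T_pV$ is the totalization of the object obtained by replacing the levels $>p$ by zero, and
\[
F^pV/F^{p+1}V=\Omega_p^\partial\otimes V_p,
\]
where $\Omega_p^\partial$ is the ideal of forms restricting to zero on every proper face. Integration gives quasi-isomorphisms $\Omega_p^\partial\to\K[-p]$ and, naturally in $V$, $\Tot V\to\prod_iV_i[-i]$. In particular $\sN^k(V)=H^k(F^{k+1}V)$. Solving for a primitive level by level shows that
\begin{equation}\label{diag}
H^{k-i}(V_i)=0\text{ for all }i\quad\Longrightarrow\quad H^k(\Tot V)=0.
\end{equation}

\subsection*{Gauge action}
For a DGLA $L$, $x\in\MC_L(A)$ and $a\in L^0\otimes\m_A$,
\begin{equation}\label{gauge}
e^a*x=x-\frac{e^{\ad a}-1}{\ad a}\,d_xa,\qquad
e^{\ad a}d_x=d_{e^a*x}\,e^{\ad a}.
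\end{equation}
Thus $e^a$ fixes $x$ if and only if $d_xa=0$, and the automorphism group of $x$ in $\Del_L(A)$ is $\exp H^0(L\otimes\m_A,d_x)$. Gauge transformations lift along surjections of rings and of DGLAs; we use this freely. A quasi-isomorphism of DGLAs induces an isomorphism of the functors $\Def$.

\subsection*{Square-zero extensions}
Let $B\to A$ be surjective with kernel $M$, where $M^2=0$, and let $\tilde x\in L^1\otimes\m_B$ lift $x\in\MC_L(A)$. The curvature
\[
c(\tilde x)=d\tilde x+\tfrac12[\tilde x,\tilde x]
\]
lies in $L^2\otimes M$, and $c(\tilde x+z)=c(\tilde x)+d_xz$ for $z\in L^1\otimes M$. So $x$ has a Maurer--Cartan lift if and only if $c(\tilde x)$ is exact in $(L\otimes M,d_x)$, and the lifts then form a torsor under the $1$-cocycles. We write $A\oplus M$ for the trivial extension.

\subsection*{The comparison maps}
The following results of \cite[Propositions 5.2, 7.1, 7.2]{FIM} hold for every $\g$. Each $x\in\MC_{T_1}(A)$ is uniquely of the form
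\[
x=(l,\ e^{p(t)}*\partial_0l),\qquad p(t)\in t\,\g_1^0[t]\otimes\m_A.
\]
Put $\Psi(x)=(l,p(1))$. If $x$ comes from $\MC_{T_2}(A)$, then $\Psi(x)$ is a descent datum, and every descent datum is isomorphic to one obtained in this way.

\begin{lemma}\label{mor}
Let $x=(l,e^p*\partial_0l)$ and $x'=(l',e^{p'}*\partial_0l')$ be in $\MC_{T_1}(A)$, and suppose $e^a*l=l'$. Then $a$ extends to a gauge transformation $(a,a_1)$ from $x$ to $x'$ if and only if $e^{p'(1)}e^{\partial_0a}=e^{\partial_1a}e^{p(1)}$ as morphisms of $\Del_{\g_1}(A)$.
\end{lemma}

\begin{proof}
Write $e^{a_1}=e^{p'}e^{\partial_0a}e^\mu e^{-p}$, with $\mu\in(\Omega_1\otimes\g_1)^0\otimes\m_A$. Then $e^{a_1}$ carries the second component of $x$ to that of $x'$ if and only if $d_{\partial_0l}\,\mu=0$. The face conditions $a_1(0)=\partial_0a$ and $a_1(1)=\partial_1a$ become
\[
\mu(0)=0,\qquad e^{\mu(1)}=e^{-\partial_0a}e^{-p'(1)}e^{\partial_1a}e^{p(1)}.
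\]
The values at $0$ and $1$ of a cocycle are cohomologous, so $\mu(1)$ must be a $d_{\partial_0l}$-coboundary. Every coboundary occurs, by taking $\mu=d_{\partial_0l}(tb)$. The exponentials of the coboundaries form the irrelevant stabilizer, so the lemma follows.
\end{proof}

The functor $\Psi$ sends $x\in\MC_T(A)$ to $\Psi(x|_1)$, and a gauge transformation to its component of level zero. The lemma and the quoted results identify
\begin{equation}\label{image}
\Hsc(\exp\g)=\im(\Def_{T_2}\to\Def_{T_1}),\qquad \Phi[x]=[x|_1].
\end{equation}

\section{Injectivity and automorphisms}

\begin{lemma}\label{aut}
The maps $\Aut(x)\to\Aut(\Psi x)$ are all injective (respectively, surjective) if and only if $\lambda^0$ is injective (respectively, surjective) for all test triples.
\end{lemma}

\begin{proof}
By Lemma~\ref{mor}, $\Aut(x)\to\Aut(\Psi x)$ is the exponential of $\lambda^0$ for the triple $(A,x,\m_A)$. Conversely, $\lambda^0$ for $(A,x,M)$ is a direct summand of $\lambda^0$ for $(A\oplus M,x,\m_A\oplus M)$.
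\end{proof}

A gauge transformation over $A\oplus M$ can be written $e^be^a$, where $a$ has coefficients in $\m_A$ and $b$ has coefficients in $M$. Let $x$ be a Maurer--Cartan element over $A$, and let $z,z'$ be $d_x$-cocycles of degree one with coefficients in $M$. If $e^be^a*(x+z')=x+z$, then
\begin{equation}\label{split}
d_xa=0,\qquad z=e^{\ad a}z'-d_xb.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Suppose $\Phi$ is injective, and let $z\in T(M)$ be a $1$-cocycle that is exact in $T_1(M)$. Then $x$ and $x+z$ in $\MC_T(A\oplus M)$ are gauge equivalent in $T_1$, hence in $T$. By \eqref{split} with $z'=0$, the cocycle $z$ is exact.

Conversely, suppose $\lambda^1$ is always injective. Let $x,y\in\MC_T(B)$ be gauge equivalent in $T_1$. We show that they are equivalent in $T$, by induction on the length of $B$. Choose a nonzero ideal $J\subset\m_B$ with $\m_BJ=0$. By induction we may assume that $y=x+v$ with $v\in T^1\otimes J$. Then $d_xv=dv=0$.

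Choose $a\in T_1^0\otimes\m_B$ with $e^a*(x|_1)=y|_1$. Since $\ad a$ kills $v|_1$, formula \eqref{gauge} gives $v|_1=-d_xa$. Injectivity of $\lambda^1$ for the triple $(B,x,\m_B)$ gives $v=-d_xa'$ for some $a'\in T^0\otimes\m_B$. Since $\ad a'$ kills $v$, formula \eqref{gauge} gives $e^{a'}*x=y$.
\end{proof}

\section{Surjectivity}

Induction on small extensions does not directly give surjectivity: the homotopy $n$ chosen over a quotient of $B$ may not lift to $B$. We get around this with a Rees algebra, using the fact that the fibres of $\MC_{T_2}\to\MC_{T_1}$ are linear up to gauge.

Let $G=\Omega_2^\partial\otimes\g_2=\ker(T_2\to T_1)$, and let $\Theta=\Omega_2^2\otimes\g_2\subset G$ be the part of top form degree. Both are differential ideals of $T_2$ and of $\Omega_2\otimes\g_2$, and $[\Theta,\Theta]=0$. Hence, for $y\in\MC_{T_2}(A)$ and $\kappa\in\Theta^1\otimes\m_A$,
\begin{equation}\label{lin}
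y+\kappa\in\MC_{T_2}(A)\iff d_y\kappa=0.
\end{equation}

\begin{lemma}\label{fibre}
If $y,y'\in\MC_{T_2}(A)$ and $y|_1=y'|_1$, there is $a\in G^0\otimes\m_A$ with $e^a*y'-y\in\Theta^1\otimes\m_A$.
\end{lemma}

\begin{proof}
Only the level two components $y_2,y_2'$ are involved. Since $\g_2\to\Omega_2\otimes\g_2$ is a quasi-isomorphism, $y_2=e^q*z$ for some $z\in\MC_{\g_2}(A)$ and some $q$. The operator $e^{\ad q}$ preserves $G\otimes\m_A$ and $\Theta\otimes\m_A$. So it suffices to treat the pair $z$ and $z+w=e^{-q}*y_2'$, where $w\in G^1\otimes\m_A$.

Write $\Omega_2^\partial=\K\omega\oplus Q$, where $\omega$ is a $2$-form of integral one and $Q$ is the kernel of integration. The complex $Q$ is acyclic. Suppose that
\[
w=\kappa+g,\qquad \kappa\in\omega\otimes\g_2\otimes\m_A,\quad g\in Q\otimes\g_2\otimes\m_A^j,
\]
which is true for $j=1$. The Maurer--Cartan equation reads
\[
d_z\kappa+d_zg+[\kappa,g]+\tfrac12[g,g]=0.
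\]
Its $Q$-component gives $dg\equiv0$ modulo $\m_A^{j+1}$. So $g\equiv da$ for some $a\in(Q\otimes\g_2)^0\otimes\m_A^j$. Acting by $e^a$ replaces $j$ by $j+1$. After finitely many steps $g=0$.
\end{proof}

\begin{proposition}\label{surj}
If \textup{(O)} holds and $\lambda^1$ is surjective for all test triples, then $\Phi$ is surjective.
\end{proposition}

\begin{proof}
We first establish a lifting property.
\begin{itemize}
\item[$(*)$] Let $C'\to C$ be surjective with square-zero kernel $M$. Let $x\in\MC_T(C)$, and let $Y\in\MC_{T_2}(C')$ lift $x|_2$. Then $x$ has a lift $x'\in\MC_T(C')$ with $x'|_1=Y|_1$.
\end{itemize}
By (O), there is a Maurer--Cartan lift $\tilde x$ of $x$. The difference $Y-\tilde x|_2$ is a cocycle of $T_2(M)$. By surjectivity of $\lambda^1$, some cocycle $z\in T(M)$ has the same class in $H^1(T_1(M))$. After changing $z$ by a coboundary, it has the same image in $T_1(M)$. Take $x'=\tilde x+z$.

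We now prove, by induction on the length of $B$, that for every $y\in\MC_{T_2}(B)$ there is $x\in\MC_T(B)$ with $x|_1=y|_1$. This suffices by \eqref{image}. We also write $y$ for its image over any $B$-algebra.

Put $\m=\m_B$, and choose a nonzero ideal $J\subset\m$ with $\m J=0$. In the Rees algebra $\bigoplus_{i\ge0}\m^is^i\subset B[s]$, the subspace $(1-s)J$ is an ideal. For $k\ge0$ put
\[
C_k=\Bigl(\bigoplus_{i\ge0}\m^is^i\Bigr)\Big/\Bigl((1-s)J+\bigoplus_{i>k}\m^is^i\Bigr).
\]
These are $B$-algebras in $\Art$, with the following properties.
\begin{enumerate}
\item[(a)] $C_0=B/J$, and $C_{k+1}\to C_k$ has square-zero kernel.
\item[(b)] For $k\ge1$, the map $\m_{C_{k+1}}\to\m_{C_k}$ has a $B$-linear section $\rho$, because $(1-s)J$ involves only the degrees $0$ and $1$ in $s$.
\item[(c)] If $k\ge1$ and $\m^{k+1}=0$, then $s\mapsto1$ defines a $B$-algebra map $C_k\to B$.
\end{enumerate}
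By (c), it suffices to construct $x_k\in\MC_T(C_k)$ with $x_k|_1=y|_1$ for every $k$. The element $x_0$ exists by induction on the length.

Suppose $x_k$ is given. By Lemma~\ref{fibre} and \eqref{lin}, after a gauge transformation from $F^2$ we have
\[
x_k|_2=y+\kappa,\qquad \kappa\in\Theta^1\otimes\m_{C_k},\qquad d_y\kappa=0.
\]
We claim that $\kappa$ lifts to a $d_y$-cocycle $\kappa'\in\Theta^1\otimes\m_{C_{k+1}}$.

If $k=0$, choose any lift $\tilde\kappa\in\Theta^1\otimes\m$ and put $\kappa'=(1-s)\tilde\kappa$. Since $d_y\tilde\kappa$ has coefficients in $J$, we get $d_y\kappa'=(1-s)d_y\tilde\kappa=0$ over $C_1$. If $k\ge1$, put $\kappa'=\rho(\kappa)$. This is a cocycle, because $y$ is defined over $B$ and $\rho$ is $B$-linear.

By \eqref{lin}, $Y=y+\kappa'$ is a Maurer--Cartan lift of $x_k|_2$, and $Y|_1=y|_1$. Now $(*)$ gives $x_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2) and (3)]
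If (L$_1$) and (O) hold, then $\Phi$ is an isomorphism by part (1) and Proposition~\ref{surj}. Conversely, assume that $\Phi$ is an isomorphism. By part (1), $\lambda^1$ is always injective.

\emph{Condition \textup{(O)}.} Let $x\in\MC_T(A)$, and let $y\in\MC_{T_2}(B)$ lift $x|_2$. By surjectivity of $\Phi$, there is $x'\in\MC_T(B)$ with $x'|_1$ gauge equivalent to $y|_1$. By injectivity, the reduction of $x'$ to $A$ is gauge equivalent to $x$. Lifting this gauge transformation gives a lift of $x$.

\emph{Surjectivity of $\lambda^1$.} Fix $(A,x,M)$. Let $H'\subset H\subset H^1(T_1(M))$ be the images of $H^1(T(M))$ and of $H^1(T_2(M))$. Let $W^j$ be the image of $H^1(T_1(\m_A^jM))$ in $H^1(T_1(M))$.

Take $v\in H\cap W^j$, represented by a cocycle $z\in T_2(M)$. Then $x|_2+z\in\MC_{T_2}(A\oplus M)$. By surjectivity of $\Phi$, it is gauge equivalent in $T_1$ to some $x'+z'\in\MC_T(A\oplus M)$. By injectivity of $\Phi$ over $A$, we may assume that $x'=x$. Then \eqref{split}, applied in $T_1$, gives
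\[
v=e^{\ad a}v',\qquad v'\in H',\quad a\in T_1^0\otimes\m_A,\quad d_xa=0.
\]
The operator $\ad a$ sends each $W^i$ into $W^{i+1}$. So $v-v'=(1-e^{-\ad a})v$ lies in $H\cap W^{j+1}$. This proves that $H\cap W^j\subset H'+(H\cap W^{j+1})$. Since $W^0$ is the whole space and $W^j=0$ for large $j$, we get $H=H'$.

Part (3) follows from part (2) and Lemma~\ref{aut}.
\end{proof}

\begin{corollary}\label{crit}
Fix $k\in\{0,1,2\}$, and suppose that
\[
H^k(F^{k+1}(M))\to H^k(F^k(M))
\]
is zero for all test triples. If $k=0$, then $\Psi$ is faithful. If $k=1$, then $\Phi$ is injective and $\Psi$ is full. If $k=2$, then $\Phi$ is surjective.
\end{corollary}

\begin{proof}
The hypothesis makes $H^k(T(M))\to H^k(T_k(M))$ injective. This gives injectivity of $\lambda^k$ for $k=0,1$, and (O) for $k=2$.

For $k=1,2$, let $u\in T(M)$ have degree $k-1$ and satisfy $d_xu\in F^{k+1}(M)$. Then $d_xu=d_xw$ with $w\in F^k(M)$. So $u-w$ is a cocycle with the same image as $u$ in $T_{k-1}(M)$. Hence $\lambda^{k-1}$ is surjective.

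Now apply Lemma~\ref{aut}, Theorem~\ref{A}(1) and Proposition~\ref{surj}. For $k=1$, note that a functor of groupoids is full if it is injective on isomorphism classes and surjective on automorphism groups.
\end{proof}

\section{Evolutions: proof of Theorem~\ref{B}}

\subsection*{(1) implies (2)}
Let $\Def_T$ have a stable hull $R=P/I$, and assume (L$_1$). By Theorem~\ref{A}, we only need to prove (O).

Represent the versal family by $\xi\in\varprojlim_r T^1\otimes\n/\n^r$, so that $\xi$ is Maurer--Cartan over every $R_r=P/(I+\n^r)$. Every Maurer--Cartan element of $T$ over an Artin ring is gauge equivalent to $f(\xi)$ for some local homomorphism $f$ from $P$ that kills $I$.

Let $B\to A$ have square-zero kernel $M$, and let $x\in\MC_T(A)$ be such that $x|_2$ lifts to $B$. We use induction on the length of $M$. Choose an ideal $J\subset M$ of length one. By induction, $x$ lifts to $B/J$. After a gauge transformation, this lift is the reduction of
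\[
\tilde x=f(\xi),\qquad\text{where } f\colon P\to B,\quad f(I)\subset J.
\]
In particular $f(\n I)=0$, and $M$ is an $R$-module through $f$. We must show that $c=c(\tilde x)$ is exact in $T(M)$.

\emph{Step 1: $c$ becomes exact in a larger module.} Let $\delta\colon P\to R^e$ send $h$ to its partial derivatives modulo $I$. The restrictions of $\delta$ and $f$ to $I$ are $P$-linear. Form the finitely generated $R$-module
\[
\widehat N=(R^e\oplus M)/\{(\delta h,-f(h)):h\in I\}.
\]
If $h\in I$ and $\delta h=0$, then $h\in\n I$ by \eqref{stable}, so $f(h)=0$. Therefore $M\to\widehat N$ is injective. By the Artin--Rees lemma, $M$ still injects into $N=\widehat N/\n^j\widehat N$ for large $j$. The map $\delta$ induces a derivation $D\colon P\to N$ with $D|_I=f|_I$.

Choose $r>j$ with $f(\n^r)=0$. Then $D(\n^r)=0$ as well, and we work modulo $\n^r$. We have test triples $(R_r,\xi,N)$ and $(R_r,\xi,N/M)$, and $T(M)$ is a subcomplex of $T(N)$. The curvature $c(\xi)$ has coefficients in $(I+\n^r)/\n^r$. Hence, with $w=D(\xi)\in T^1\otimes N$,
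\[
c=f(c(\xi))=D(c(\xi))=d_\xi w.
\]

\emph{Step 2: $c$ is exact in $T(M)$.} Since $x|_2$ lifts, there is $u\in T^1\otimes M$ with $c-d_\xi u\in F^3(M)$. So $w-u$ gives a cocycle of $T_2(N)$. By surjectivity of $\lambda^1$ for $N$, there is a cocycle $z\in T(N)$ with $w-u-z\in F^2(N)$.

The image of $w-z$ in $T(N/M)$ is then a cocycle lying in $F^2(N/M)$. By injectivity of $\lambda^1$ for $N/M$, it is exact. So there is $a\in T^0\otimes N$ such that $w'=w-z-d_\xi a$ lies in $T^1\otimes M$. Finally $d_xw'=c$, as required.

\subsection*{(2) implies (1)}
Suppose that $h\in I\setminus\n I$ has all its partial derivatives in $I$. We construct $\g$ with hull $R$ for which (L$_1$) holds and $\Phi$ is not surjective.

Extend $h$ to a minimal system of generators $h,f_1,\dots,f_q$ of $I$, and put $S=P/(f_1,\dots,f_q)$. Then $h\ne0$ in $S$, and $R=S/(h)$.

Let $L=L^1\oplus L^2$, where $L^1$ is the space of continuous linear forms on $\m_S$ and $L^2$ is the space of symmetric bilinear forms on $\m_S$. Put
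\[
(d\phi)(u,v)=-\phi(uv),\qquad
[\phi,\psi](u,v)=\phi(u)\psi(v)+\psi(u)\phi(v).
\]
The Jacobi and Leibniz identities hold for degree reasons. The Maurer--Cartan equation says that a continuous linear map $\m_S\to\m_A$ is multiplicative. Thus $\Def_L=\MC_L=\Hom(S,-)$. Likewise, $H^1(L\otimes M,d_x)$ is the space of continuous derivations $S\to M$.

Put $\g_0=L$, and take the abelian DGLAs
\[
\g_1=\langle a_1,b_1\rangle,\quad \g_2=\langle a_2,b_2\rangle,\quad
\g_3=\langle b_3\rangle,\quad \g_i=0\ \ (i>3),
\]
with $\deg a_i=1-i$, $\deg b_i=2-i$ and $da_i=b_i$. Let $\partial_j=0$ for $j>0$, and
\[
\partial_0\phi=\phi(h)b_1\ \ (\phi\in L^1),\qquad \partial_0L^2=0,\qquad
\partial_0a_i=b_{i+1},\qquad \partial_0b_i=0.
\]
These are morphisms of DGLAs. The cosimplicial identities reduce to $\partial_0^2=0$, which holds.

Since $\g_1$ and $\g_2$ are abelian and acyclic, the projections $T_1\to L$ and $T_2\to L$ have central acyclic kernels. So they are quasi-isomorphisms, also after twisting. By \eqref{image}, $\Hsc(\exp\g)=\Hom(S,-)$, and the target of $\lambda^1$ is the space of continuous derivations $S\to M$.

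To compute $\Def_T$, let $V$ be obtained from $\g$ by replacing $L$ with $V_0=\K a_0$, where $\deg a_0=1$ and $\partial_0a_0=b_1$. Then $T=L\times_{V_0}\Tot V$, where $L\to V_0$ is $\phi\mapsto\phi(h)a_0$. The total complex of $V$ is
\[
\langle a_0,a_1,a_2\rangle\to\langle b_1,b_2,b_3\rangle,
\]
with an invertible triangular matrix. So the abelian DGLA $\Tot V$ is acyclic.

Let $(x,v)\in\MC_T(A)$. Then $v$ is a cocycle, so $v=da$ with $a$ of degree zero. The image of $a$ in $V_0\otimes\m_A$ vanishes for degree reasons. Hence $x(h)=0$, and $(0,a)$ is a gauge transformation from $(x,v)$ to $(x,0)$. Conversely, $(x,0)\in\MC_T(A)$ whenever $x(h)=0$, and gauge transformations do not change $x$. Therefore $\Def_T=\Hom(R,-)$.

The same argument identifies $H^1(T(M))$ with the continuous derivations $D\colon S\to M$ such that $D(h)=0$. This condition is automatic, since $M$ is an $R$-module and
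\[
D(h)=\sum_i\frac{\partial h}{\partial t_i}\,D(t_i)\in IM=0.
\]
So (L$_1$) holds, but $\Phi$ is the proper inclusion $\Hom(R,-)\subset\Hom(S,-)$. \qed

\medskip
Unstable rings exist, so (O) cannot be dropped from Theorem~\ref{A}. The standard examples come from singularities that are not quasi-homogeneous. Take $h=u^5+v^5+u^3v^3$ and $I=(h,h_u,h_v)\subset\K[[u,v]]$. If $h\in\n I$, then $h\in(h_u,h_v)$, and so
\[
u^3v^3=uh_u+vh_v-5h\in(h_u,h_v).
\]
This is impossible: the initial forms $5u^4,5v^4$ of $h_u,h_v$ form a regular sequence, so the ideal of initial forms of $(h_u,h_v)$ is $(u^4,v^4)$.

\section{The weakest hypothesis: proof of Theorem~\ref{C}}

\subsection*{Part (1)}
A composition series of $M$ filters $F^{k+1}(M)$ with quotients isomorphic to the untwisted complex $F^{k+1}$. So $\sN^k(\g)=0$ implies $H^k(F^{k+1}(M))=0$ for all test triples. Apply Corollary~\ref{crit}.

\subsection*{Part (2)}
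Let $Y$ be a semicosimplicial complex. Let $\theta\colon Y\to Y$ have degree one, commute with the cofaces, and satisfy $d\theta+\theta d=0=\theta^2$. Define a semicosimplicial DGLA $\g(Y,\theta)$ by $\g_i=\K\epsilon\oplus Y_i$, with
\[
\deg\epsilon=1,\qquad d\epsilon=[\epsilon,\epsilon]=0,\qquad
[\epsilon,y]=\theta y,\qquad [Y_i,Y_i]=0,
\]
and with all cofaces fixing $\epsilon$. The complex $\Tot(\K\epsilon)$ lies in degrees $\ge1$, and its $1$-cocycles are the constant multiples of $\epsilon$. So the elements of $\MC_T(A)$ are the sums
\[
\alpha\epsilon+y,\qquad \alpha\in\m_A,\quad y\in(\Tot Y)^1\otimes\m_A,\quad (d+\alpha\theta)y=0.
\]
The same description holds for each $T_p$.

Now let $c\in F^{k+1}V$ be a cocycle representing a nonzero class of $\sN^k(V)$. Let $\pi\colon V\to W$ be the quotient with $W_i=0$ for $i>k$ and
\[
W_i=\bigl(V_i^{-1}/dV_i^{-2}\to V_i^0\to V_i^1\to\cdots\bigr)\qquad(i\le k).
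\]
For $i\le k$, the kernel of $V_i\to W_i$ has cohomology only in degrees $\le-2$. By \eqref{diag}, the map $H^{k-1}(T_kV)\to H^{k-1}(\Tot W)$ is injective. This has the following consequence.
\begin{itemize}
\item[$(**)$] If $w\in(\Tot V)^{k-1}$, $dw\in F^{k+1}V$ and $\pi w$ is exact, then $dw$ is exact in $F^{k+1}V$.
\end{itemize}
Indeed, $w$ is then exact in $T_kV$, so it differs from an element of $F^{k+1}V$ by a coboundary.

The shift $W[-1]$ lies in nonnegative degrees. We regard $\pi$ as a map $V\to W[-1]$ of degree one that anticommutes with $d$.

\emph{The cases $k=0,1$.} Take $Y=V\oplus W[-1]$ and $\theta=\pi$. Use the test triple $A=M=\K[t]/(t^2)$, $x=t\epsilon$. Since $\pi c=0$, the element $c$ is a cocycle of $T(M)$, and it vanishes in $T_k(M)$.

Suppose it is exact. A primitive has degree $\le0$, so it has no $\epsilon$-component. Write it as $(w_0+tw_1,\,w_0'+tw_1')$. Then $dw_0=c$ and $\pi w_0+dw_1'=0$, contradicting $(**)$. So $\lambda^k$ is not injective. Lemma~\ref{aut} and Theorem~\ref{A}(1) finish these cases.

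\emph{The case $k=2$.} Let $U_i=C_*(\Delta^i)[-1]$ be the shifted normalized chain complex of the simplex, with the $j$-dimensional faces in degree $1-j$. Its cohomology is $\K$, in degree one. By \eqref{diag}, $H^1(F^2U)=0$.

As a semicosimplicial graded space, $C_*(\Delta^\bullet)$ is freely generated by the top faces. So for every semicosimplicial complex $Z$, the complex of maps $C_*(\Delta^\bullet)\to Z$ commuting with the cofaces is the total complex of $Z$. Apply this to the subobject of $V$ consisting of the levels $\ge3$. The class of $c$ gives a map $\eta\colon U\to V$ of degree one, which anticommutes with $d$ and vanishes in levels $\le2$. The identity of $C_*(\Delta^\bullet)$ gives a class in $H^1(\Tot U)$; let $u$ be a cocycle representing it. By naturality, $[\eta u]=\pm[c]$ in $H^2(F^3V)$.

Take $Y=U\oplus V\oplus W[-1]$ and $\theta=\eta+\pi$. Then $\theta^2=\pi\eta=0$. Over $A=\K[t]/(t^4)$, the element $t\epsilon+tu$ is Maurer--Cartan in $T_2$.

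Suppose its class is in the image of $\Phi$. After lifting a gauge transformation, we get a Maurer--Cartan element $t\epsilon+tu+y$ of $T$, with $y=(y^U,y^V,y^W)\in F^2Y\otimes\m_A$. Its equations are
\[
dy^U=0,\qquad dy^V+t^2\eta u+t\eta y^U=0,\qquad dy^W+t\pi y^V=0.
\]
Let a subscript $j$ denote the coefficient of $t^j$. By the first equation, $y_1^U$ is exact in $F^2U$, so $\eta y_1^U$ is exact in $F^3V$. By the second, $dy_2^V$ lies in $F^3V$ and represents $\mp[c]\ne0$. By the third, $\pi y_2^V=-dy_3^W$ is exact. This contradicts $(**)$. \qed

\begin{example}\label{ex}
One negative class can prevent $\Hsc(\exp\g)$ from being controlled by any DGLA. Take $Y_1=\langle v\rangle$, $Y_2=\langle n,w\rangle$ and all other $Y_i$ zero, with $\deg v=\deg w=0$, $\deg n=-1$ and $d=0$. Let $\partial_0v=w$ and $\theta n=w$, and let all other values of the cofaces and of $\theta$ on these generators be zero.

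For $\g=\g(Y,\theta)$ we have $\g_0^0=\g_1^{-1}=0$. Writing $(l,m)=(\alpha\epsilon,\beta v)$, the definition gives
\[
\Hsc(\exp\g)(A)=\{(\alpha,\beta)\in\m_A\times\m_A:\ \beta\in\alpha\m_A\}.
\]
Let $A=\K[t]/(t^4)$ and $C=\K[t]/(t^2)$. The points $(t^2,t^3)$ and $(t^2,0)$ over $A$ agree over $C$. A point over $A\times_CA$ inducing both would give $\nu_1\equiv\nu_2\pmod{t^2}$ with $t^2\nu_1=t^3$ and $t^2\nu_2=0$, which is impossible. On the other hand, for every DGLA $L$ the map
\[
\Def_L(A\times_CA)\to\Def_L(A)\times_{\Def_L(C)}\Def_L(A)
\]
is surjective.
\end{example}

\section{Sheaves: proof of Theorem~\ref{D}}

Fix $k\in\{0,1,2\}$ and assume that $\dim Z_r<r+k$ for all $r\ge1$. We verify the hypothesis of Corollary~\ref{crit} for this $k$. This proves (1)--(3), because the assumption for one value of $k$ implies it for the larger values.

Fix a test triple $(A,x,M)$. For an open set $V\subset X$, put $T_V=\Tot\cL(\cU\cap V)$, and twist $T_V\otimes M$ by the restriction of $x$. The finite filtration $F^\bullet$ gives a spectral sequence with first page $E_1^{p,q}(V)$. Let $\mathcal E^{p,q}$ be the sheaf of vector spaces associated with $V\mapsto E_1^{p,q}(V)$.

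\emph{Step 1: the sheaves $\mathcal E^{p,q}$.} Let $\sigma=(i_0<\dots<i_p)$. The component of $x$ in $\Omega_p\otimes\cL(U_\sigma)\otimes\m_A$ is gauge equivalent to a constant $l_\sigma\in\MC_{\cL(U_\sigma)}(A)$. Conjugating and integrating over the simplex gives, naturally in $V$,
\[
E_1^{p,q}(V)\cong\prod_\sigma H^q\bigl(\cL(U_\sigma\cap V)\otimes M,\ d_{l_\sigma}\bigr).
\]
The differential $d_{l_\sigma}$ is $\cO_X$-linear, so its cohomology sheaves $\mathcal H_\sigma^q$ on $U_\sigma$ are quasi-coherent. The scheme $U_\sigma$ and the inclusion $j_\sigma\colon U_\sigma\to X$ are affine. Therefore
\[
\mathcal E^{p,q}\cong\prod_\sigma j_{\sigma*}\mathcal H_\sigma^q.
\]
This sheaf has no higher cohomology, and its space of global sections is $E_1^{p,q}(X)$. Using a composition series of $M$, we also see that $\mathcal E^{p,-r}$ vanishes outside $Z_r$.

\emph{Step 2: $(\mathcal E^{\bullet,q},d_1)$ is exact in positive degrees.} Let $V$ be contained in some $U_i$. Then $V$ is a member of $\cU\cap V$, so the augmented \v Cech complex of every presheaf for this cover is exact. In particular, $\cL(V)\to T_V$ is a quasi-isomorphism of DGLAs. Hence the restriction of $x$ is gauge equivalent to the image of some $l\in\MC_{\cL(V)}(A)$.

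Gauge transformations preserve the ideals $F^p$. So $E_1^{\bullet,q}(V)$ is isomorphic to the \v Cech complex of the presheaf $V'\mapsto H^q(\cL(V')\otimes M,d_l)$, which is exact in positive degrees. Such sets $V$ form a basis of the topology.

\emph{Step 3: conclusion.} By Steps 1 and 2, $\mathcal E^{\bullet,-r}$ is an acyclic resolution of a sheaf $\mathcal G_r$ supported on $Z_r$. Grothendieck's vanishing theorem gives
\[
E_2^{k+r,-r}(X)=H^{k+r}(X,\mathcal G_r)=0\qquad(r\ge1).
\]
Let $z\in F^p(M)$ be a cocycle of degree $k$, with $p\ge k+1$. Its class in $E_1^{p,k-p}(X)$ is $d_1$-closed, hence $d_1$-exact. So we can move $z$ into $F^{p+1}(M)$ by subtracting the differential of an element of $F^{p-1}(M)\subset F^k(M)$. The filtration is finite, so $z$ is exact in $F^k(M)$. This is the hypothesis of Corollary~\ref{crit}.

\emph{Sharpness.} Fix $r\ge1$ and $k\in\{0,1,2\}$. Let $X=\mathbb P^{r+k}$, with canonical bundle $\omega$. We use the untwisted triple $(\K,0,\K)$. For this triple, $\lambda^0$ and $\lambda^1$ are additive in the complex $\cL$, and $\lambda^1$ is the map $\Phi$ over $\K[t]/(t^2)$. In both examples below, $Z_r=X$ and all other $Z_j$ are empty.

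For $k=0,1$, take $E=\cO_X\oplus\omega[r]$. The summand $\omega[r]$ of $\mathcal End^*(E)$ contributes $H^{r+k}(X,\omega)=\K$ to $H^k(T)$. Its contribution to $T_k$ lies in degrees $\le k-r<k$. So $\lambda^k$ is not injective. Thus $\Psi$ is not faithful for $k=0$, and $\Phi$ is not injective for $k=1$.

For $k=2$, let $\mathcal I$ be the ideal sheaf of a closed point. Let $E$ be the direct sum of $\omega[r]$ and a finite locally free resolution of $\mathcal I$. The summand $R\mathcal Hom(\mathcal I,\omega)[r]$ of $\mathcal End^*(E)$ has exactly two cohomology sheaves: $\omega$ in degree $-r$, and the skyscraper sheaf $\K$ in degree one. The other summands have no negative cohomology. By Serre duality, this summand contributes
\[
\Ext^{r+1}(\mathcal I,\omega)=H^1(X,\mathcal I)^*=0
\]
to $H^1(T)$. In its spectral sequence for $T_2$, however, $E_2^{0,1}=\K$ survives, because $E_2^{2,0}=0$ and there are no columns beyond the second. This gives a class in $H^1(T_2)$ with nonzero image in $H^1(T_0)$, hence in $H^1(T_1)$. So $\lambda^1$, and therefore $\Phi$, is not surjective. \qed

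\begin{thebibliography}{BBD}
\bibitem[Ba]{Ba} R.~Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, arXiv:1705.02880.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bo]{Bo} A.~K.~Bousfield, \emph{Homotopy spectral sequences and obstructions}, Israel J. Math. 66 (1989), 54--104.

\bibitem[EM]{EM} D.~Eisenbud, B.~Mazur, \emph{Evolutions, symbolic squares, and Fitting ideals}, J. Reine Angew. Math. 488 (1997), 189--201.

\bibitem[FIM]{FIM} D.~Fiorenza, D.~Iacono, E.~Martinengo, \emph{Differential graded Lie algebras controlling infinitesimal deformations of coherent sheaves}, J. Eur. Math. Soc. 14 (2012), 521--540. We use the numbering of the arXiv version; the main theorem is Theorem 4.10 in the journal.

\bibitem[Hi]{Hi} V.~Hinich, \emph{Descent of Deligne groupoids}, Int. Math. Res. Notices (1997), no.~5, 223--239.

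\bibitem[ILM]{ILM} D.~Iacono, E.~Lepri, E.~Martinengo, \emph{Deformations of morphisms of coherent sheaves}, arXiv:2605.19616.

\bibitem[Ma]{Ma} M.~Manetti, \emph{Lie Methods in Deformation Theory}, Springer Monographs in Mathematics, Springer, 2022.
\end{thebibliography}
\end{document}
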